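\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=24truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
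\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}

\title{Morita classes without anti-automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Saltman and First by constructing rings that are Morita equivalent to their opposites, but not to any ring with an anti-automorphism.
The examples include an Azumaya algebra of degree $4$ over a Dedekind domain, a simple hereditary noetherian domain with center $\Q$, and algebras of every characteristic that are free of finite rank over their centers.
For Azumaya algebras, we identify an obstruction in a quotient of $\Pic\otimes\,\Q/\Z$. We prove that it is the only one when the center is a Dedekind domain or the induced automorphism of the center has finite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

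A basic question about a ring is whether its left-right symmetry can be realized by a map from the ring to itself.
By a theorem of Albert, a central simple algebra that is isomorphic over its center to its opposite has an involution.
Saltman \cite[Theorem 3.1]{Sal78} extended this to Azumaya algebras, at the cost of moving within the Brauer class: if an Azumaya algebra is Morita equivalent over its center to its opposite, then some Brauer equivalent algebra has an involution.
He later asked what remains true for an arbitrary ring $R$.
First \cite{Fir15} studied this problem through the following conditions, which he calls (A), (B), and (C):
\begin{itemize}[leftmargin=5em]
\item[(Inv)] $R$ is Morita equivalent to a ring with an involution;
\item[(Anti)] $R$ is Morita equivalent to a ring with an anti-automorphism;
\item[(Op)] $R$ is Morita equivalent to $R^\op$.
\end{itemize}
Each condition implies the next.
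First showed that (Anti) does not imply (Inv), and that (Op) implies (Anti) under finiteness assumptions, for instance when $R$ is semilocal.
He left open whether (Op) implies (Anti) in general, expecting a negative answer \cite[Sections 1 and 5]{Fir15}.
The purpose of this paper is to settle that question.

We prove that the implication fails, even for rings that are very close to those in the positive results.
Each of the following classes contains a ring satisfying (Op) but not (Anti):
\begin{itemize}
\item Azumaya algebras of degree $4$ over a Dedekind domain (Theorem \ref{thm:azumaya});
\item simple hereditary noetherian domains that are finitely generated over their center $\Q$ (Theorem \ref{thm:simple});
\item algebras that are free of rank $26$ over their center, where the center is $\Q[s]$, $\Z[\frac12][s]$, or $k_0[\lambda^{\pm1},s]$ for any given field $k_0$ (Theorem \ref{thm:collage}).
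\end{itemize}
In the first case, Saltman's theorem forces the equivalence with the opposite to act nontrivially on the center.
In the other two cases, the equivalence is linear over the center.

Our method is to treat (Anti) as a fixed point problem.
An equivalence with the opposite is a \emph{duality} $T$ on finitely generated projective modules, and (Anti) asks for a duality that fixes a progenerator.
For an Azumaya algebra with center $C$, every nonzero finitely generated projective module has a \emph{slope} in $\Pic C\otimes\Q$.
A duality inducing the automorphism $\tau$ of $C$ acts on slopes by an affine map
\[
\nu\longmapsto\mu(T)-\tau\nu .
\]
If $\tau=\id$, this map is a reflection and has a fixed point.
If $\tau$ acts on $\Pic C$ by $-1$, it is a translation, and another choice of $T$ changes the translation only by an integral class.
A half-integral translation therefore cannot be removed.
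This leads to an obstruction $\ob_\tau$, which is complete when $\tau$ has finite order or $C$ is a Dedekind domain (Theorem \ref{thm:criterion}).
The rest of the work is to realize a nonzero obstruction in rings that have no unwanted dualities.

\begin{remark}
The first example is minimal in two respects.
A ring that is finite over an artinian center is semilocal, so First's theorem excludes noetherian centers of dimension $0$.
Moreover, an Azumaya algebra of degree less than $4$ satisfies (Anti) as soon as it has a duality acting with finite order on the center (Corollary \ref{cor:odd}).
\end{remark}

\vspace{1em}
\paragraph{\textbf{Related work}}
The closest earlier work is \cite{Fir15}.
The fixed point formulation (Lemma \ref{lem:fixed}) is taken from there, and so is the idea of obtaining a fixed progenerator from a finiteness property.
Knus, Parimala, and Srinivas \cite{KPS90} gave another proof of Saltman's theorem with a bound on the degree, which was shown to be sharp in \cite{AFW19}.
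Saltman \cite[Section 4]{Sal78} and First \cite[Section 11]{Fir15} constructed Azumaya algebras without an involution of the first kind, in the latter case over Dedekind domains.
Those examples concern an individual algebra, and their Brauer classes do contain algebras with involution.
Our obstruction concerns the whole class.

The gap between anti-automorphisms and involutions of division algebras is studied in \cite{MST05}, and recently in \cite{Pum26}.
For semilinear involutions of Azumaya algebras, see \cite{FW20}.
Our analysis of invertible bimodules by units and leading coefficients in Section \ref{subsec:simple} adapts methods used for rings of differential operators on curves by Cannings and Holland \cite{CH94} and by Berest and Wilson \cite{BW11}.

\vspace{1em}
\paragraph{\textbf{Outline}}
Section \ref{sec:prelim} reviews dualities and introduces slopes.

In Section \ref{sec:brauer}, we define the obstruction, prove its completeness, and compute it for a cyclic algebra on an elliptic curve.

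Section \ref{sec:firstkind} contains the two counterexamples in which the duality fixes the center.
The first is a ring of differential operators with coefficients in the cyclic algebra.
The second is glued from four commutative rings along bimodules, and its construction is independent of Section \ref{sec:brauer}.

Some properties of the ring of differential operators are not needed to disprove (Anti), and they are verified in Appendix \ref{app}.

\vspace{1em}
\paragraph{\textbf{Notation and terminology}}
\begin{remark}
Rings are unital, and modules are right modules unless stated otherwise.
We write $\proj R$ for the category of finitely generated projective $R$-modules, and put $P^*=\Hom_R(P,R)$.
The rings Morita equivalent to $R$ are the rings $\End_R(P)$ for progenerators $P$, and we identify their centers with that of $R$.
Anti-automorphisms are not assumed to be linear over any subring.
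\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dualities}

\begin{definition}
A \emph{duality} of a ring $R$ is an additive contravariant equivalence $T$ from $\proj R$ to itself.
Its \emph{type} is the automorphism $\tau$ of the center of $R$ such that $T(c\cdot\id_P)=\tau(c)\cdot\id_{TP}$ for all central $c$ and all $P$.
The \emph{type} of an anti-automorphism is its restriction to the center.
In either case, we say \emph{of the first kind} if the type is the identity.
\end{definition}

\begin{remark}\label{rem:bimodule}
Let $T$ be a duality of type $\tau$.
Then $E=T(R)$ is a progenerator, and $T$ induces an isomorphism $R^\op\cong\End_R(E)$.
Thus $E$ is an invertible $(R^\op,R)$-bimodule with $c^\op e=e\,\tau(c)$ for central $c$.
The natural map
\[
P^*\otimes_{R^\op}E\longrightarrow TP,\qquad f\otimes e\longmapsto T(f)(e),
\]
is bijective for $P=R$, hence for every $P\in\proj R$.
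Conversely, every invertible $(R^\op,R)$-bimodule defines a duality by this formula.
In particular, $R$ satisfies (Op) if and only if it has a duality.
\end{remark}

\begin{lemma}[{cf.\ \cite[Proposition 4.3]{Fir15}}]\label{lem:fixed}
For a progenerator $P$ over $R$, the following are equivalent:
\begin{enumerate}
\item $\End_R(P)$ has an anti-automorphism of type $\tau$.
\item $TP\cong P$ for some duality $T$ of $R$ of type $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
[(i)$\implies$(ii)]
Let $\alpha$ be such an anti-automorphism of $S=\End_R(P)$.
For $Q\in\proj S$, make $\Hom_S(Q,S)$ a right module by $f\cdot s=\alpha^{-1}(s)f$.
This defines a duality of $S$ of type $\tau$, and $\alpha$ identifies its value at $S$ with $S$.
Now transport it along the equivalence $\proj S\simeq\proj R$ that sends $S$ to $P$.

[(ii)$\implies$(i)]
Given an isomorphism $\theta\colon TP\to P$, take $f\mapsto\theta\,T(f)\,\theta^{-1}$.
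\end{proof}

\subsection{Slopes}
In this subsection, $C$ is a commutative ring with connected spectrum, and unmarked tensor products are over $C$.

\begin{notation}
We write $\Pic C$ additively, put $\Pic_\Q C=\Pic C\otimes_\Z\Q$, and let $\Lambda\subseteq\Pic_\Q C$ be the image of $\Pic C$.
For a $C$-module $M$, put $M^\vee=\Hom_C(M,C)$.
For an automorphism $\tau$ of $C$, we write $\tau M$ for the base change of a module or algebra $M$ along $\tau$.
Thus an isomorphism $\tau M\cong M'$ is the same as a $\tau$-semilinear bijection $M\to M'$.
\end{notation}

\begin{definition}
The \emph{slope} of a nonzero module $M\in\proj C$ is
\[
\mu(M)=\frac{[\det M]}{\rk M}\in\Pic_\Q C .
\]
\end{definition}

We have $\mu(M\otimes M')=\mu(M)+\mu(M')$, $\mu(M^\vee)=-\mu(M)$, and $\mu(\tau M)=\tau\mu(M)$.
The rank, determinant, and slope of a module over a $C$-algebra will always be those of the underlying $C$-module.

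\begin{fact}[{\cite{AG60}, \cite[Chapter III]{Knu91}}]\label{fact}
Let $A$ be an Azumaya $C$-algebra of degree $n$.
\begin{enumerate}
\item An $A$-module is finitely generated projective over $A$ if and only if it is so over $C$.
Every nonzero $P\in\proj A$ is a progenerator.
The algebras $\End_A(P)$ are exactly the Azumaya algebras Brauer equivalent to $A$.
\item The functor $W\mapsto A\otimes W$ is an equivalence from $C$-modules to $A$-bimodules on which $C$ acts centrally.
In particular, every ideal of $A$ is extended from $C$.
\item The reduced trace induces an isomorphism $A/[A,A]\cong C$ and a bimodule isomorphism $A\cong A^\vee$.
\item Every $C$-linear derivation of $A$ is inner.
Every $C$-algebra homomorphism from $A$ to an Azumaya algebra of degree $n$ is an isomorphism.
\item $A$ is \emph{split}, i.e., trivial in the Brauer group, if and only if $A\cong\End_C(M)$ for some $M\in\proj C$.
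The module $M$ is determined exactly up to tensoring with an invertible module.
\end{enumerate}
\end{fact}

\begin{definition}
For a split Azumaya algebra $B\cong\End_C(M)$, we put
\[
\mathfrak{s}(B)=\mu(M)+\Lambda\ \in\ \Pic_\Q C/\Lambda=\Pic C\otimes_\Z\Q/\Z .
\]
\end{definition}

This is well defined by Fact \ref{fact}(v).
It is additive under tensor products, is compatible with base change, and satisfies $\mathfrak{s}(B^\op)=-\mathfrak{s}(B)$.

\begin{lemma}\label{lem:slope}
Let $A$ be an Azumaya $C$-algebra of degree $n$.
Let $P$ be a right and $M$ a left $A$-module, both nonzero, finitely generated, and projective.
\begin{enumerate}
\item $2[\det A]=0$ and $P^*\cong P^\vee$. In particular, $\mu(A)=0$ and $\mu(P^*)=-\mu(P)$.
\item $M\otimes P\cong A\otimes(P\otimes_AM)$ as $A$-bimodules. In particular,
\[
\rk(P\otimes_AM)=\frac{\rk P\cdot\rk M}{n^2},\qquad \mu(P\otimes_AM)=\mu(P)+\mu(M).
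\]
\end{enumerate}
\end{lemma}
\begin{proof}
The bimodule isomorphism $A\cong A^\vee$ gives (i).
For (ii), write $M\otimes P\cong A\otimes W$ by Fact \ref{fact}(ii).
Dividing both sides by the commutators with elements of $A$ gives $P\otimes_AM\cong(A/[A,A])\otimes W\cong W$.
\end{proof}

\section{Anti-automorphisms in a Brauer class}\label{sec:brauer}

\subsection{The obstruction}
Throughout this subsection, $A$ is an Azumaya algebra of degree $n$ over a commutative ring $C$ with connected spectrum, and $\tau$ is an automorphism of $C$.
For a duality $T$ of $A$, we write $\mu(T)$ for the slope of the right $A$-module $T(A)$.

\begin{proposition}\label{prop:affine}\quad
\begin{enumerate}
\item $A$ has a duality of type $\tau$ if and only if $A\otimes\tau A$ is split.
In this case, the slopes $\mu(T)$ of the dualities of type $\tau$ form exactly the coset $-\mathfrak{s}(A\otimes\tau A)$.
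\item If $T$ has type $\tau$ and $0\ne P\in\proj A$, then $\rk TP=\rk P$ and
\begin{equation}\label{eq:affine}
\mu(TP)=\mu(T)-\tau\mu(P).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
An $(A^\op,A)$-bimodule $E$ with $c^\op e=e\,\tau(c)$ is the same as a $C$-module $E$ with a $C$-algebra homomorphism
\[
\rho\colon\tau A^\op\otimes A^\op\longrightarrow\End_C(E).
\]
Suppose that $E$ is invertible.
Then $\tau A^\op\cong\End_A(E)\cong E\otimes_AE^*$, so $\rk E=n^2$ by Lemma \ref{lem:slope}.
Hence $\rho$ is an isomorphism by Fact \ref{fact}(iv).
Conversely, suppose that $E\in\proj C$ and that $\rho$ is an isomorphism.
Then $E$ is a progenerator over $A$, and $\End_A(E)$ is the centralizer of $1\otimes A^\op$, which is $\tau A^\op$.
So $E$ is invertible.
Now (i) follows from Remark \ref{rem:bimodule} and Fact \ref{fact}(v).

As a $C$-module, $TP$ is isomorphic to $\tau(P^*)\otimes_{\tau A^\op}E$.
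Thus Lemma \ref{lem:slope} gives (ii).
\end{proof}

\begin{definition}
Suppose that $A\otimes\tau A$ is split.
The \emph{obstruction} $\ob_\tau(A)$ is the image of $\mathfrak{s}(A\otimes\tau A)$ in
\[
\Pic_\Q C\big/\bigl(\Lambda+(1+\tau)\Pic_\Q C\bigr).
\]
Equivalently, it is the class of $-\mu(T)$ for any duality $T$ of type $\tau$.
\end{definition}

\begin{lemma}\label{lem:K0}
If a duality $T$ of type $\tau$ fixes an element $\kappa\in K_0(A)$ of nonzero rank, then $\ob_\tau(A)=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:affine}(ii), the identity $[\det TP]=(\rk P)\,\mu(T)-\tau[\det P]$ holds in $\Pic_\Q C$.
Both sides are additive in $P$, so it extends to $K_0(A)$.
Applying it to $\kappa$ gives $\mu(T)=(1+\tau)[\det\kappa]/\rk\kappa$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Consider the following conditions:
\begin{enumerate}
\item $A$ is Brauer equivalent to an algebra with an anti-automorphism of type $\tau$.
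\item $A\otimes\tau A$ is split and $\ob_\tau(A)=0$.
\end{enumerate}
Then (i) implies (ii).
The converse holds if $\tau$ has finite order or if $C$ is a Dedekind domain.
\end{theorem}
\begin{proof}
[(i)$\implies$(ii)]
Combine Lemma \ref{lem:fixed}, Proposition \ref{prop:affine}(i), and Lemma \ref{lem:K0}.

[(ii)$\implies$(i)]
By Proposition \ref{prop:affine}(i), there is a duality $T$ of type $\tau$ with $\mu(T)=(1+\tau)\nu$ for some $\nu\in\Pic_\Q C$.
Write $\nu=[L]/r$ with $L$ invertible and $r\ge1$, and put $P=A\otimes(L\oplus C^{r-1})$.
Then $\mu(P)=\nu$, and \eqref{eq:affine} gives $\mu(T^iP)=\nu$ for every $i\ge0$.
By Lemma \ref{lem:fixed}, it suffices to find a progenerator fixed by $T$.

Suppose that $\tau^m=\id$ with $m>0$ even.
Then $T^m$ is a $C$-linear self-equivalence of $\proj A$.
By Fact \ref{fact}(ii), it is isomorphic to $-\otimes L'$ for an invertible $C$-module $L'$.
Since $\mu(T^mP)=\mu(P)$, the class of $L'$ has finite order, say $l$.
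Hence $T^{ml}\cong\id$, and $T$ fixes $P\oplus TP\oplus\dots\oplus T^{ml-1}P$.

Suppose instead that $C$ is a Dedekind domain.
Since $P$ and $TP$ have the same rank and slope, Steinitz's theorem gives $l\geq 1$ such that $P^l\cong(TP)^l$ as $C$-modules.
It also shows that $A^2$ is a free $C$-module, because $2[\det A]=0$.
Now apply Lemma \ref{lem:slope}(ii) with $M=A$, and forget the left action.
For each nonzero $Q\in\proj A$, we obtain an isomorphism of right $A$-modules
\[
Q^{2n^2}\cong(Q_0\otimes A)^2,
\]
where $Q_0$ is the underlying $C$-module of $Q$.
Taking $Q=P^l$ and $Q=(TP)^l$ shows that $T$ fixes $P^{2n^2l}$.
\end{proof}

\begin{corollary}\label{cor:odd}
Suppose that $A$ has a duality whose type has finite order.
If $n$ is odd or $n=2$, then $A$ satisfies (Anti).
\end{corollary}
\begin{proof}
If $n=2$, then $A$ has its standard involution.
Let $n$ be odd.
Replacing the duality by an odd power, we obtain a duality $T$ whose type $\tau$ satisfies $\tau^m=\id$, where $m\ge2$ is a power of $2$.
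Since $T(A)$ has rank $n^2$, we have $n^2\ob_\tau(A)=0$.
As in the preceding proof, $T^m\cong-\otimes L'$, so iterating \eqref{eq:affine} gives
\[
\sum_{i=0}^{m-1}(-\tau)^i\mu(T)=[L']\in\Lambda .
\]
As $\tau$ acts by $-1$ on the group containing $\ob_\tau(A)$, this says that $m\ob_\tau(A)=0$.
Thus $\ob_\tau(A)=0$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{A cyclic algebra on an elliptic curve}\label{subsec:cyclic}
We now realize a nonzero obstruction.
The following notation remains in force in Section \ref{subsec:simple} and Appendix \ref{app}.

\begin{notation}
Let $Y$ be the elliptic curve $y^2=x^3+8x$ over $\Q$, with origin $O$, and let $O'=(0,0)$.
Put
\[
C=\Bigl(\Q[x,y]/(y^2-x^3-8x)\Bigr)\Bigl[\frac1x,\frac1{y^2-1}\Bigr].
\]
This is a Dedekind domain, and $F$ denotes its field of fractions.
Let $\sigma$ be the automorphism $(x,y)\mapsto(x,-y)$ of $C$.
The polynomial $x^3+8x-1$ is irreducible over $\Q$, so the equations $y=\pm1$ define closed points $p_\pm$ of degree $3$.
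The complement of $\Spec C$ in $Y$ is $\Sigma=\{O,O',p_+,p_-\}$.
\end{notation}

\begin{lemma}\label{lem:curve}\quad
\begin{enumerate}
\item The only injective ring endomorphisms of $C$ are $\id$ and $\sigma$.
\item $\Pic C\cong Y(\Q)/\langle O'\rangle$, and $\sigma$ acts on it by $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An injective endomorphism is $\Q$-linear.
It extends to a nonconstant morphism $f\colon Y\to Y$ with $f^{-1}(\Sigma)\subseteq\Sigma$.
Since $Y$ has genus one, $f$ is \'etale.
Counting geometric points shows that $f$ has degree $1$ and that $f(\Sigma)=\Sigma$.
Hence $f(O)\in\{O,O'\}$.
The automorphisms of $(Y,O)$ defined over $\Q$ are $\pm1$, so $f$ is $\pm1$, possibly followed by the translation by $O'$.
This translation is
\begin{equation}\label{eq:translation}
(x,y)\longmapsto(8/x,\,-8y/x^2).
\end{equation}
It sends a geometric point $(\theta,\pm1)$ of $\Sigma$ to a point whose second coordinate $\mp8/\theta^2$ is irrational, because $\theta$ has degree $3$.
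So it does not preserve $\Sigma$, and $f=\pm1$.

(ii) We have $\Pic Y=\Z[O]\oplus Y(\Q)$, and $p_\pm-3O$ is the divisor of $y\mp1$.
Dividing by the classes of the points of $\Sigma$ gives the isomorphism.
Finally, $\sigma$ is the inversion of the group $Y$.
\end{proof}

\begin{construction}\label{const:A}
Let $K=\Q(\sqrt{2+\sqrt2})$.
It is a cyclic extension of $\Q$ of degree $4$ containing $\sqrt2$, and we fix a generator $g$ of its Galois group.
For a commutative $\Q$-algebra $S$ and $w\in S^\times$, the cyclic algebra
\[
(K,w)_S=\bigoplus_{i=0}^3(K\otimes_\Q S)\,j^i,\qquad jz=g(z)j\quad(z\in K\otimes_\Q S),\qquad j^4=w,
\]
is an Azumaya $S$-algebra of degree $4$.
We define
\[
A=(K,u)_C,\qquad u=x\,\frac{y-1}{y+1},\qquad \Delta=A\otimes_CF .
\]
Note that $\sigma(u)=x^2/u$.
\end{construction}

We use the following standard facts on cyclic algebras over a field $F'\supseteq\Q$ for which $K\otimes_\Q F'$ is a field \cite[Section 15.1]{Pie82}.
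The map $w\mapsto[(K,w)_{F'}]$ is a homomorphism to the Brauer group, whose kernel is the group of norms from $K\otimes_\Q F'$.
Moreover, $(K,w^2)_{F'}$ is Brauer equivalent to the quaternion algebra $(2,w)_{F'}$.

\begin{lemma}\label{lem:division}
The algebra $\Delta$ has exponent $4$. In particular, it is a division algebra, and $A$ has no duality of the first kind.
\end{lemma}
\begin{proof}
The residue field of $p_+$ has degree $3$, so $p_+$ is inert in $K\otimes_\Q F$.
Hence the valuation at $p_+$ of any norm is divisible by $4$.
Since $u$ has valuation $1$ at $p_+$, it has order $4$ modulo norms.
Thus $\Delta$ has exponent and degree $4$, and $A\otimes A$ is not split.
The last assertion follows from Proposition \ref{prop:affine}(i).
\end{proof}

\begin{lemma}\label{lem:quaternion}
The quaternion algebra $H=(2,x)_C$ is split, and $\mathfrak{s}(H)\neq0$.
\end{lemma}
\begin{proof}
Put $C'=C\otimes_\Q\Q(\sqrt2)$, and denote its conjugation over $C$ by a bar.
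Then $H=C'\oplus C'\jmath$, where $\jmath^2=x$ and $\jmath z=\bar z\jmath$ for $z\in C'$.
Consider the point and the function
\[
q=(4+2\sqrt2,\ 8+8\sqrt2)\in Y(\Q(\sqrt2)),\qquad h=\frac{y-2\sqrt2\,x}{x-4+2\sqrt2}.
\]
The line $y=2\sqrt2\,x$ meets $Y$ in $O'$, $q$, and $-\bar q$.
Hence $\bar q=q+O'$ in the group $Y$, and the divisor of $h$ is $(q)+(O')-(\bar q)-(O)$.
Moreover,
\[
h\bar h=\frac{y^2-8x^2}{x^2-8x+8}=x .
\]
Let $\mathfrak{q}\subseteq C'$ be the maximal ideal of $q$.
Since $O$ and $O'$ have been removed, we have $h\bar{\mathfrak{q}}=\mathfrak{q}$.
Letting $\jmath$ act by $z\mapsto h\bar z$ therefore makes $\mathfrak{q}$ a left $H$-module.
It is projective of rank $2$ over $C$, so $H\cong\End_C(\mathfrak{q})$ by Fact \ref{fact}(iv).

Put $\mathfrak{m}=\mathfrak{q}\cap C$.
The module $C'$ is free over $C$, and $C'/\mathfrak{q}=C/\mathfrak{m}$.
Hence $\det\mathfrak{q}\cong\mathfrak{m}$.
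Under Lemma \ref{lem:curve}(ii), the class of $\mathfrak{m}$ is, up to sign, the point $w=q+\bar q$.
The line $y=4x-8$ meets $Y$ in $q$, $\bar q$, and $(8,24)$, so $w=(8,-24)$.

Thus $\mathfrak{s}(H)$ is the element $w\otimes\frac12$ of $Y(\Q)\otimes\Q/\Z$.
It vanishes only if $w\in2Y(\Q)+Y(\Q)_{\mathrm{tors}}$.
By \cite[Proposition X.6.1]{Sil09}, we have $Y(\Q)_{\mathrm{tors}}=\{O,O'\}$.
It remains to show that neither $w$ nor $w+O'$ lies in $2Y(\Q)$.

The first coordinate of the double of $(x,y)$ is $\bigl((x^2-8)/2y\bigr)^2$.
Since $8$ is not a square in $\Q$, we have $w\notin2Y(\Q)$.
Next, $w+O'=2q$.
If $2q=2q'$ with $q'\in Y(\Q)$, then $q-q'$ is a $2$-torsion point defined over $\Q(\sqrt2)$.
As $x^2+8$ has no real root, $q-q'\in\{O,O'\}$.
Then $q$ is rational, which is false.
\end{proof}

\begin{proposition}\label{prop:nonzero}
The algebra $A\otimes\sigma A$ is split, and $\ob_\sigma(A)\ne0$.
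\end{proposition}
\begin{proof}
Let $S=\Q[U^{\pm1},X^{\pm1}]$, and consider the Azumaya $S$-algebra
\[
B=(K,U)_S\otimes_S(K,X^2/U)_S\otimes_S(2,X)_S .
\]
By the facts recalled after Construction \ref{const:A}, it splits over the field of fractions of $S$.
The Brauer group of a regular domain injects into that of its field of fractions \cite[Theorem 7.2]{AG60}, so $B$ is split.
Since $\Pic S=0$, we have $\mathfrak{s}(B)=0$.

The base change of $B$ along $U\mapsto u$, $X\mapsto x$ is $A\otimes\sigma A\otimes H$.
By Lemma \ref{lem:quaternion}, $A\otimes\sigma A$ is therefore split, and $\mathfrak{s}(A\otimes\sigma A)=-\mathfrak{s}(H)\ne0$.
Finally, $1+\sigma$ annihilates $\Pic_\Q C$ by Lemma \ref{lem:curve}(ii), so $\ob_\sigma(A)=\mathfrak{s}(A\otimes\sigma A)$.
\end{proof}

\begin{theorem}\label{thm:azumaya}
The ring $A$ of Construction \ref{const:A} is a domain and an Azumaya algebra of degree $4$ over the Dedekind domain $C$.
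It is Morita equivalent to $A^\op$, but no ring Morita equivalent to $A$ has an anti-automorphism.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:division}, $A\subseteq\Delta$ is a domain.
By Propositions \ref{prop:affine} and \ref{prop:nonzero}, it has a duality of type $\sigma$, so it satisfies (Op).
Suppose that $\End_A(P)$ has an anti-automorphism for some progenerator $P$.
Its type is $\id$ or $\sigma$ by Lemma \ref{lem:curve}(i).
The first case is excluded by Lemmas \ref{lem:fixed} and \ref{lem:division}.
The second is excluded by Theorem \ref{thm:criterion} and Proposition \ref{prop:nonzero}.
\end{proof}

\section{Counterexamples of the first kind}\label{sec:firstkind}

The duality in Theorem \ref{thm:azumaya} moves the center.
In this section, we show that the implication from (Op) to (Anti) also fails for dualities of the first kind.
In both constructions, a commutative subring carries the slopes, and the center is made small enough for the duality to fix it.

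\subsection{A simple noetherian domain}\label{subsec:simple}

\begin{construction}\label{const:D}
Let $\delta$ be the derivation of $C$ given by $\delta(x)=2y$ and $\delta(y)=3x^2+8$.
It satisfies $\sigma\delta\sigma=-\delta$.
Extend it to $A$, and then to $\Delta$, by
\[
\delta(K)=0,\qquad\delta(j)=\frac{\delta(u)}{4u}\,j .
\]
This is compatible with the defining relations of $A$.
Let $D=A[\partial;\delta]$ be the Ore extension, in which $\partial a-a\partial=\delta(a)$.
We write $D_r$ for the set of elements of degree at most $r$ in $\partial$.
\end{construction}

Since $A$ is a noetherian domain, so is $D$.
It is a subring of $D_F=\Delta[\partial;\delta]$, which is a principal left and right ideal domain with group of units $\Delta^\times$.
For every $d\in D_F$, there is a nonzero $c\in C$ such that $cd$ and $dc$ lie in $D$.
To see this, write the coefficients of $d$ on the left and on the right, respectively.

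\begin{lemma}\label{lem:inner}
If two derivations $\delta_1,\delta_2$ of an Azumaya algebra $B$ agree on the center, then $B[\partial;\delta_1]\cong B[\partial;\delta_2]$.
\end{lemma}
\begin{proof}
By Fact \ref{fact}(iv), $\delta_1-\delta_2=[b,-]$ for some $b\in B$. Send $\partial$ to $\partial+b$.
\end{proof}

\begin{proposition}\label{prop:D_op}
The ring $D$ is Morita equivalent to $D^\op$.
\end{proposition}
\begin{proof}
Since $A$ has a duality of type $\sigma$, there are a progenerator $P$ over $A$ and an isomorphism $\psi$ from $A^\op$ to $B=\End_A(P)$ restricting to $\sigma$ on $C$.
We have $D^\op=A^\op[\partial;-\delta]$.
Hence $D^\op\cong B[\partial;\delta_1]$, where $\delta_1=-\psi\delta\psi^{-1}$ restricts on $C$ to $-\sigma\delta\sigma=\delta$.

As $P$ is a summand of a free module, there is an additive map $\nabla\colon P\to P$ with $\nabla(pa)=\nabla(p)a+p\,\delta(a)$.
The formula
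\[
\vartheta(p\otimes d)=\nabla(p)\otimes d+p\otimes\partial d
\]
defines an endomorphism of the $D$-progenerator $P\otimes_AD$.
For $b\in B$, we have $[\vartheta,b]=\delta_2(b)$, where $\delta_2=[\nabla,-]$ is a derivation of $B$ restricting to $\delta$ on $C$.
The ring $\End_D(P\otimes_AD)=\Hom_A(P,P\otimes_AD)$ is filtered by the subgroups $\Hom_A(P,P\otimes_AD_r)$.
The $r$-th graded piece is a free left $B$-module of rank one, generated by $\vartheta^r$.
Hence $\End_D(P\otimes_AD)=B[\vartheta;\delta_2]$, and this ring is isomorphic to $D^\op$ by Lemma \ref{lem:inner}.
\end{proof}

To control all dualities of $D$, we use the following theorem of Quillen \cite[Section 6, Theorem 7]{Qui73}, in the special case of an Ore extension by a derivation of a noetherian ring of finite global dimension: the map
\[
\iota\colon K_0(A)\longrightarrow K_0(D),\qquad[P]\longmapsto[P\otimes_AD],
\]
is an isomorphism.

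\begin{proposition}\label{prop:symbol}
For every duality $T$ of $D$, there is a duality $T'$ of $A$ such that $T\circ\iota=\iota\circ T'$ on $K_0(A)$.
\end{proposition}
\begin{proof}
Let $E=T(D)$ be the invertible $(D^\op,D)$-bimodule associated with $T$.

\emph{Step 1: an embedding of $E$ in $D_F$.}
The noetherian domain $D^\op$ is a uniform module over itself.
Morita equivalences preserve submodule lattices, so $E$ is a uniform $D$-module.
It is an essential $D$-submodule of the free $D_F$-module $E\otimes_DD_F$, which therefore has rank one.
Thus we may regard $E$ as a finitely generated right $D$-submodule of $D_F$ with $E\otimes_DD_F=D_F$.
Every endomorphism of $E$ extends to $D_F$.
Hence the left action is given by an injective ring homomorphism $\varphi\colon D^\op\to D_F$.

The ring $A$ is generated by its units, since it is generated by $K^\times$, $j$, $x^{\pm1}$, $(y-1)^{\pm1}$, and $(y+1)^{\pm1}$.
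All units of $D_F$ lie in $\Delta$, so $\varphi(A^\op)\subseteq\Delta$.

\emph{Step 2: leading coefficients.}
Let $E_n\subseteq E$ consist of the elements of degree at most $n$.
By Step 1, it is an $(A^\op,A)$-subbimodule.
Taking the coefficient of $\partial^n$ gives a bimodule map $\ell_n\colon E_n\to\Delta$ with kernel $E_{n-1}$, where $A^\op$ acts on $\Delta$ through $\varphi$.
Right multiplication by $\partial$ shows that the images of the maps $\ell_n$ form an increasing chain.

Since $E$ is finitely generated, $cE\subseteq D$ for some nonzero $c\in C$.
Thus the chain lies in $c^{-1}A$, and it stabilizes at a nonzero finitely generated right $A$-module $I$.
Likewise, each $E_n\subseteq c^{-1}D_n$ is finitely generated over $A$.
These modules are torsion-free over $C$, so $I$ and all $E_n$ lie in $\proj A$ by Fact \ref{fact}(i).

\emph{Step 3: the bimodule $I$ is invertible.}
The ring $A'=\{z\in\Delta\mid zI\subseteq I\}=\End_A(I)$ is an Azumaya $C$-algebra of degree $4$.
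It contains $\varphi(A^\op)$, and $A'\cap F=C$.
Extend $\varphi|_{A^\op}$ to an embedding $\Delta^\op\to\Delta$, with image $\Delta_1$, and let $F_1=\varphi(F)$ be the center of $\Delta_1$.
The subring $F_2=FF_1$ of $\Delta$ is a field that commutes with $\Delta_1$.
The algebra $\Delta_1\otimes_{F_1}F_2$ is simple, so it embeds in $\Delta$.
Comparing dimensions over $F$ gives $16[F_2:F]\le16$, whence $F_1\subseteq F$.

Therefore $\varphi$ restricts to an injective endomorphism $\tau$ of $C$, which is an automorphism by Lemma \ref{lem:curve}(i).
The induced $C$-algebra homomorphism $\tau A^\op\to A'$ is an isomorphism by Fact \ref{fact}(iv).
So $I$ is an invertible $(A^\op,A)$-bimodule.
Let $T'$ be the corresponding duality of $A$.

\emph{Step 4: comparison on $K_0$.}
Fix $n$ such that $\ell_m(E_m)=I$ for all $m\ge n$.
We claim that the following sequence of $(A^\op,D)$-bimodules is exact:
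\begin{equation}\label{eq:resolution}
0\longrightarrow E_n\otimes_AD\longrightarrow E_{n+1}\otimes_AD\longrightarrow E\longrightarrow0 .
\end{equation}
Here the second map is multiplication.
The first is $e\otimes d\mapsto e\partial\otimes d-e\otimes\partial d$, which is well defined because $[\partial,A]\subseteq A$.
The complex \eqref{eq:resolution} is the union of the subcomplexes
\[
0\longrightarrow E_n\otimes_AD_{r-1}\longrightarrow E_{n+1}\otimes_AD_r\longrightarrow E_{n+1+r}\longrightarrow0\qquad(r\ge0),
\]
where $D_{-1}=0$.
The subcomplex for $r=0$ is exact.
Each successive quotient is, up to the sign of the first map, the exact sequence
\[
0\longrightarrow E_n\longrightarrow E_{n+1}\xrightarrow{\ \ell_{n+1}\ }I\longrightarrow0 .
\]
This proves the claim.

Let $P\in\proj A$.
By Remark \ref{rem:bimodule}, $T(P\otimes_AD)\cong P^*\otimes_{A^\op}E$.
Applying the exact functor $P^*\otimes_{A^\op}-$ to the last sequence and to \eqref{eq:resolution}, we obtain
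\[
T\iota[P]=\iota[P^*\otimes_{A^\op}E_{n+1}]-\iota[P^*\otimes_{A^\op}E_n]=\iota[P^*\otimes_{A^\op}I]=\iota T'[P].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:simple}
The ring $D$ of Construction \ref{const:D} is a simple hereditary noetherian domain, finitely generated as an algebra over its center $\Q$.
It is Morita equivalent to $D^\op$, but no ring Morita equivalent to $D$ has an anti-automorphism.
\end{theorem}
\begin{proof}
The first assertion is proved in Proposition \ref{prop:structure}, and (Op) is Proposition \ref{prop:D_op}.
Suppose that (Anti) holds.
By Lemma \ref{lem:fixed}, $TQ\cong Q$ for some duality $T$ and some progenerator $Q$.
Take $T'$ as in Proposition \ref{prop:symbol}.
Then $T'$ fixes $\kappa=\iota^{-1}[Q]$.

For $P\in\proj A$, the free $D_F$-module $P\otimes_AD_F$ has rank $\frac1{16}\rk P$.
By additivity, $\frac1{16}\rk\kappa$ is the rank of $Q\otimes_DD_F$, which is positive.
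The type of $T'$ is $\sigma$ by Lemmas \ref{lem:curve}(i) and \ref{lem:division}.
Hence Lemma \ref{lem:K0} gives $\ob_\sigma(A)=0$, contrary to Proposition \ref{prop:nonzero}.
\end{proof}

\subsection{Collages over a nodal curve}
Our last examples are finite over their centers and exist in every characteristic.
They are generalized matrix rings, obtained by gluing commutative rings along bimodules.
Following the terminology of enriched category theory \cite{Str81}, we call such a ring a \emph{collage}.

\begin{notation}\label{note:k}
Let $k$ be a unique factorization domain with a homomorphism $v\colon k^\times\to\Z$ and a unit $\lambda$ such that $v(\lambda)=1$.
We assume that $v\circ\theta=\pm v$ for every ring automorphism $\theta$ of $k$.
Put
\[
\tilde N=k[t],\qquad s=t(t-1),\qquad N=\{f\in\tilde N\mid f(0)=f(1)\}.
\]
In this subsection, $\sigma$ denotes the $k$-linear automorphism $t\mapsto1-t$ of $\tilde N$ and of $N$.
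Its ring of invariants in both cases is $k[s]$.
\end{notation}

\begin{example}
We may take $k=\Q$ or $k=\Z[\frac12]$, with the $2$-adic valuation and $\lambda=2$.
We may also take $k=k_0[\lambda^{\pm1}]$ for any field $k_0$, with $v$ the degree in $\lambda$.
Indeed, the kernel $k_0^\times$ of $v$ consists of the units $a$ such that $a+1$ is a unit or zero, so every automorphism preserves it.
\end{example}

The ring $\tilde N$ is the normalization of $N$, the conductor is $s\tilde N$, and $\Pic\tilde N=\Pic k=0$.
The Mayer--Vietoris sequence of the conductor square \cite[Chapter IX, Section 5]{Bas68} therefore gives an isomorphism
\[
k^\times\cong\Pic N,\qquad a\longmapsto L_a=\{f\in\tilde N\mid f(1)=af(0)\}.
\]
We have $\sigma L_a\cong L_{a^{-1}}$ and $L_a\otimes_N\tilde N\cong\tilde N$.
As a $k[s]$-module, $L_a$ is free with basis $1+(a-1)t$ and $ts$.

Define $\deg L_a=v(a)$.
For nonzero $M\in\proj N$, let $m(M)=\deg(\det M)/\rk M\in\Q$ be the \emph{numerical slope}.

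\begin{lemma}\label{lem:sign}
For every ring automorphism $\tau$ of $N$, there is $\varepsilon\in\{\pm1\}$ such that $m(\tau M)=\varepsilon\,m(M)$ for all nonzero $M\in\proj N$.
\end{lemma}
\begin{proof}
The automorphism $\tau$ extends to $\tilde N$ and preserves the conductor.
Hence it induces an automorphism $\theta$ of $N/s\tilde N=k$, and it permutes the prime ideals $(t)$ and $(t-1)$ of $\tilde N$.
If it fixes them, then $\tau(f)(i)=\theta(f(i))$ for $i=0,1$, so $\tau L_a\cong L_{\theta(a)}$.
If it exchanges them, then $\tau(f)(i)=\theta(f(1-i))$, so $\tau L_a\cong L_{\theta(a)^{-1}}$.
The assumption on $v$ now gives the claim.
\end{proof}

\begin{construction}\label{const:R}
Put $L=L_\lambda$, and consider the $N$-modules
\[
M_{12}=L\oplus N^2,\qquad M_{23}=L\oplus N,\qquad M_{34}=L^{-1}\oplus N^2 .
\]
Their numerical slopes are $\frac13$, $\frac12$, and $-\frac13$.
We regard them as bimodules with equal left and right actions.
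Let $M_{14}$ be $\tilde N$ with the bimodule structure $c\cdot f\cdot c'=cf\sigma(c')$.
We define the collage
\[
R=\begin{pmatrix}
N&M_{12}&0&M_{14}\\
0&N&M_{23}&0\\
0&0&N&M_{34}\\
0&0&0&N
\end{pmatrix},
\]
where any product of two off-diagonal entries is zero.
We write $e_1,\dots,e_4$ for the diagonal idempotents.
\end{construction}

\begin{lemma}\label{lem:collage}
The rings Morita equivalent to $R$ are exactly the collages $S(P_1,\dots,P_4)$ for nonzero $P_1,\dots,P_4\in\proj N$, defined as follows.
The diagonal entries are $\End_N(P_i)$, the off-diagonal entries are
\[
S_{ij}=P_i\otimes_NM_{ij}\otimes_NP_j^\vee\qquad(ij=12,\,23,\,34,\,14),
\]
and products of two off-diagonal entries are zero.
\end{lemma}
\begin{proof}
The off-diagonal entries of $R$ form a square-zero ideal with quotient $N^4$.
A finitely generated projective module is determined by its reduction modulo a nilpotent ideal.
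Hence every object of $\proj R$ is of the form $\bigoplus_iP_i\otimes_Ne_iR$ with $P_i\in\proj N$.
It is a progenerator if and only if every $P_i$ is nonzero.
Its endomorphism ring is as stated, because
\[
\Hom_R(P_j\otimes_Ne_jR,\ P_i\otimes_Ne_iR)\cong P_i\otimes_Ne_iRe_j\otimes_NP_j^\vee.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:collage}
Let $k$ be as in Notation \ref{note:k}.
The ring $R$ of Construction \ref{const:R} has center $k[s]$ and is free of rank $26$ over it.
It is Morita equivalent to $R^\op$ as a $k[s]$-algebra, but no ring Morita equivalent to $R$ has an anti-automorphism.
\end{theorem}
\begin{proof}
A central element commutes with the $e_i$, so it is diagonal.
Commuting with the faithful modules $M_{i,i+1}$ forces its four entries to be equal, and commuting with $M_{14}$ forces them to be $\sigma$-invariant.
Thus the center is $k[s]$.
As a $k[s]$-module, $R$ is a direct sum of $13$ modules among $N$, $L^{\pm1}$, and $\tilde N$, each of which is free of rank $2$.

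We next prove (Op).
The ring $S=S(L^{-1},L^{-1},N,N)$ has diagonal entries $N$, and
\[
S_{12}\cong L\oplus N^2,\qquad S_{23}\cong L^{-1}\oplus N,\qquad S_{34}\cong L^{-1}\oplus N^2,\qquad S_{14}\cong M_{14}.
\]
The last isomorphism comes from $L^{-1}\otimes_N\tilde N\cong\tilde N$.
Since $\sigma L\cong L^{-1}$, there are $\sigma$-semilinear bijections $M_{i,i+1}\to S_{4-i,5-i}$ for $i=1,2,3$.
Combine them with the identity of $M_{14}$ and with the map
\[
(c_1,c_2,c_3,c_4)\longmapsto(\sigma c_4,\sigma c_3,\sigma c_2,\sigma c_1)
\]
on the diagonal.
The result is a $k[s]$-linear anti-isomorphism $R\to S$.
For the entry $M_{14}$, this uses the identity $c\cdot f\cdot c'=\sigma(c')\cdot f\cdot\sigma(c)$.

Finally, suppose that $S=S(P_1,\dots,P_4)$ has an anti-automorphism $\alpha$.
The sum $J$ of the $S_{ij}$ is the largest nilpotent ideal of $S$, so $\alpha(J)=J$.
Hence $\alpha$ induces an anti-automorphism of $S/J=\prod_i\End_N(P_i)$, which permutes the four factors by some permutation $\pi$.
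Since $J^2=0$, the ideal $J$ is an $S/J$-bimodule, and $\alpha(S_{ij})=S_{\pi(j)\pi(i)}$.
As $S$ is upper triangular and $S_{i,i+1}\ne0$, we have $\pi(i+1)<\pi(i)$ for $i=1,2,3$.
Thus $\pi(i)=5-i$.

Let $\tau_i$ be the automorphism of $N$ induced on the centers by the anti-isomorphism $\End_N(P_i)\to\End_N(P_{5-i})$.
The left and right actions of $N$ on each $S_{i,i+1}$ are equal and faithful.
Hence the $\tau_i$ are all equal to one automorphism $\tau$, and $\alpha$ gives isomorphisms $\tau S_{i,i+1}\cong S_{4-i,5-i}$.
Let $\varepsilon$ be the sign of $\tau$ from Lemma \ref{lem:sign}, and put $m_i=m(P_i)$.
Comparing numerical slopes for $i=1$ and $i=2$ gives
\begin{align}
m_3-m_4-\tfrac13&=\varepsilon\bigl(m_1-m_2+\tfrac13\bigr),\label{eq:outer}\\
m_2-m_3+\tfrac12&=\varepsilon\bigl(m_2-m_3+\tfrac12\bigr).\label{eq:middle}
\end{align}
Moreover, $\End_N(P_{5-i})\cong\End_N((\tau P_i)^\vee)$ as $N$-algebras.
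By Fact \ref{fact}(v), this implies
\begin{equation}\label{eq:congruence}
m_{5-i}\equiv-\varepsilon\,m_i\pmod\Z .
\end{equation}
If $\varepsilon=1$, then \eqref{eq:congruence} gives $m_3-m_4\equiv m_1-m_2$, and \eqref{eq:outer} gives $\frac23\in\Z$.
If $\varepsilon=-1$, then \eqref{eq:congruence} gives $m_2\equiv m_3$, and \eqref{eq:middle} gives $\frac12\in\Z$.
Both are absurd, and Lemma \ref{lem:collage} completes the proof.
\end{proof}

\appendix
\section{Structure of the ring of differential operators}\label{app}

\begin{proposition}\label{prop:structure}
The noetherian domain $D$ of Construction \ref{const:D} is simple and hereditary.
Its center is $\Q$, and it is a finitely generated $\Q$-algebra.
\end{proposition}
\begin{proof}
The algebra $D$ is generated by $\partial$ and the finitely generated algebra $A$.

If $d\in D$ has leading term $a\partial^n$ with $n\ge1$, then $[d,x]$ has leading term $2nay\,\partial^{n-1}\neq0$.
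Hence a central element lies in $A$, thus in $C$, and it is annihilated by $\delta$.
Since $Y$ is geometrically integral, the center is $\Q$.

Let $J$ be a nonzero ideal of $D$.
Applying $[-,x]$ repeatedly shows that $J\cap A\ne0$.
By Fact \ref{fact}(ii), $\mathfrak{a}=J\cap C$ is a nonzero ideal of $C$, and it is stable under $\delta=[\partial,-]$.
The vector field $\delta$ vanishes nowhere on the smooth curve $\Spec C$.
As the characteristic is $0$, it lowers any positive order of vanishing at a closed point by exactly one.
Therefore $\mathfrak{a}=C$, and $D$ is simple.

Put $C_K=C\otimes_\Q K$.
We have $A\otimes_\Q K\cong M_4(C_K)$, so Lemma \ref{lem:inner} gives
\[
D\otimes_\Q K\cong M_4(C_K[\partial;\delta]).
\]
Since $\delta$ generates the module of derivations, $C_K[\partial;\delta]$ is the ring of differential operators on a smooth affine curve in characteristic $0$.
Such a ring is hereditary \cite[Chapter 15]{MR01}.
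Thus, for any left or right $D$-module $M$, the module $M\otimes_\Q K$ has projective dimension at most $1$ over $D\otimes_\Q K$.
The same holds over $D$, because $D\otimes_\Q K$ is free over $D$.
Since $M$ is a direct summand of $M\otimes_\Q K$, the ring $D$ is hereditary.
\end{proof}

\end{document}
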